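\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cG}{\mathcal G}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{A contraction proof of well posedness for a kinetic Fokker-Planck model of angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
The tips of growing blood vessels can be modeled by a kinetic Fokker-Planck equation with memory, driven by a chemical that diffuses and is consumed by the tips. Carpio and Duro proved global well posedness for this system by means of fundamental solutions with variable coefficients and kinetic compactness. We give a short self-contained proof: one Gaussian bound and one energy inequality show that their iteration is a contraction on any finite time interval. We obtain all the bounds in their existence statement, and uniqueness without their extra hypothesis on the velocity gradient of the initial density. Their theorem also asserts that this hypothesis propagates in time. We show by an example that this one clause is false, and we prove corrected versions of it.

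\section{Introduction}

A tumor attracts blood vessels by releasing an angiogenic factor. The vessel tips move randomly up the gradient of this substance, branch, and stop when they meet an existing vessel. Bonilla, Capasso, \'Alvaro and Carretero \cite{bcac} proposed a kinetic description of this process. In the form studied by Carpio and Duro \cite{cd}, the tip density $p(t,x,v)$ and the concentration $c(t,x)$ of the factor satisfy, for $x,v\in\R^N$,
\begin{gather}
\partial_t p+v\cdot\nabla_x p+\nabla_v\cdot[(F(c)-kv)p]-\sigma\Delta_v p
=[\alpha(c)\rho(v)-\gamma a(p)]\,p, \label{eq:p}\\
\partial_t c-d\Delta_x c=-\eta\, j(p)\,c, \label{eq:c}\\
p(0)=p_0,\qquad c(0)=c_0, \label{eq:data}
\end{gather}
where
\begin{gather*}
\alpha(c)=\frac{\alpha_1c}{c_R+c},\qquad
F(c)=\frac{d_1\nabla_xc}{(1+\gamma_1c)^{q_1}},\\
a(p)=\int_0^t\!\!\int_{\R^N}p\,dv\,ds,\qquad
j(p)=\int_{\R^N}\frac{|v|\,p}{1+e^{\delta(|v|^2-v_{max}^2)}}\,dv .
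\end{gather*}
All parameters are positive and $\rho\ge0$ is bounded. The two terms on the right of (\ref{eq:p}) account for branching and for the loss of tips, and $F(c)$ is the chemotactic force. The cases of interest are $N=2,3$, but the dimension will play no role.

The analysis of such systems draws on the theory of Vlasov-Poisson-Fokker-Planck equations. Degond \cite{degond} combined a maximum principle with velocity weighted $L^\infty$ norms. Victory and O'Dwyer \cite{vo} constructed and estimated fundamental solutions in the presence of a force. Fixed point arguments based on Duhamel's formula and smoothing in $v$ are also well known, see for instance \cite{herau,tosh}.

For (\ref{eq:p})--(\ref{eq:data}), the main result is Theorem 5.1 of \cite{cd}. With $\wt v=(1+|v|^2)^{1/2}$ and $\beta>N$, its hypotheses are
\begin{equation}\label{hyp}
p_0,c_0\ge0,\qquad c_0\in L^\infty,\qquad \nabla_xc_0\in L^2\cap L^\infty,\qquad
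\wt v^\beta p_0\in L^1\cap L^\infty,
\end{equation}
and it makes three assertions:
\begin{itemize}
\item[(A)] On every interval $[0,T]$ there is a nonnegative solution, with norms controlled by those of the data.
\item[(B)] If also $\nabla_vp_0\in L^\infty_xL^1_v$, the solution is unique.
\item[(C)] In that case $\nabla_vp\in L^\infty(0,T;L^\infty_xL^1_v)$.
\end{itemize}
The proof constructs fundamental solutions with bounded forces and potentials, estimates the iterates of a linearized scheme, extracts a subsequence by kinetic and parabolic compactness, and passes to the limit. Uniqueness is a separate argument which uses (C). Compactness is also the method of the later works \cite{ccd,cdn}. Capasso and Flandoli \cite{cf} treat a different model, with mollified interactions and a saturated force. They obtain solutions as limits of particle systems and prove uniqueness using the velocity gradient of the free semigroup.

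We keep from \cite{cd} the iterative scheme, in which the sink is part of the linear operator, the order of the a priori bounds, and the equation for differences. The simplification comes from the following observation. For all data (\ref{hyp}), the velocity gradient of each iterate is $O(t^{-1/2})$ in the same weighted norm in which $p_0$ is given. This is integrable in time, and it makes the scheme a contraction on the whole of $[0,T]$. Existence and uniqueness follow together. We need no fundamental solutions with variable coefficients, no interpolation of moments, no compactness theorem and no continuation in time.

This proves (A), and (B) without its extra hypothesis. Assertion (C) cannot be proved, because it is false as stated. We show that it holds for all data (\ref{hyp}) with $t^{1/2}\nabla_vp$ in place of $\nabla_vp$, and that the power $1/2$ cannot be lowered even if $\nabla_vp_0\in L^\infty_xL^1_v$. We also show that (C) becomes true under a H\"older condition on $p_0$ in $x$.

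Sections 2 and 3 treat the linear kinetic equation, and Section 4 the equation for $c$. The main theorem is stated and proved in Section 5. Section 6, which is not needed for well posedness, deals with (C).

\section{The field free Fokker-Planck operator}

Fix $T>0$ and $\beta>N$. Constants $C$ may depend on $T$, $N$, $\beta$, $\|\rho\|_\infty$ and the parameters of the model; any other dependence will be indicated. Equations and initial conditions are understood in the sense of distributions, with test functions compactly supported in $t\in[0,T)$ and in the other variables. Inequalities hold almost everywhere. Let $X$ be the Banach space of functions $\phi(x,v)$ with finite norm
\[
\|\phi\|_X=\|\wt v^\beta\phi\|_1+\|\wt v^\beta\phi\|_\infty .
\]
We write $L^r_tX$ for the space of measurable functions $u(t,x,v)$ such that $\|u(t)\|_X$ belongs to $L^r(0,T)$, and similarly for other norms. Since $\beta>N$,
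\begin{equation}\label{emb}
\|\phi\|_2+\|\phi\|_{L^\infty_xL^1_v}\le C\|\phi\|_X .
\end{equation}

Consider the operator
\[
\cL=\partial_t+v\cdot\nabla_x-kv\cdot\nabla_v-\sigma\Delta_v .
\]
Following Chandrasekhar \cite{chandra}, we remove its drift by setting
\begin{equation}\label{change}
u(t,x,v)=U(t,\,x-\theta(t)v,\,e^{kt}v),\qquad \theta(t)=\frac{e^{kt}-1}{k}.
\end{equation}
By the chain rule, $\nabla_vu$ becomes $D_tU$ and $\cL u$ becomes $\partial_tU-\sigma D_t\cdot D_tU$, where
\[
D_t=-\theta(t)\nabla_x+e^{kt}\nabla_v .
\]
The substitution is the identity at $t=0$, and for $t\le T$ it changes the $L^2$ and $X$ norms by bounded factors.

The new operator has coefficients independent of $(x,v)$. For $0\le s<t\le T$, let $G_{t,s}$ be the centered Gaussian density on $\R^{2N}$ under which the pairs $(x_i,v_i)$ are independent, each with covariance matrix
\begin{equation}\label{cov}
Q=2\sigma\int_s^t\omega(r)\otimes\omega(r)\,dr,\qquad \omega(r)=(-\theta(r),e^{kr}).
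\end{equation}
This matrix is invertible because the vectors $\omega(r)$ are not all parallel. The Fourier transform of $G_{t,s}$ is $\exp(-\sigma\int_s^t|e^{kr}\zeta-\theta(r)\xi|^2dr)$. Hence, for $u_0\in L^2$ and $h\in L^1_tL^2$,
\begin{equation}\label{duhamel}
U(t)=G_{t,0}*u_0+\cG h(t),\qquad \cG h(t)=\int_0^tG_{t,s}*h(s)\,ds,
\end{equation}
solves $\partial_tU-\sigma D_t\cdot D_tU=h$ with $U(0)=u_0$. In the original variables, the free solution ($h=0$) is
\begin{equation}\label{free}
S_tu_0(x,v)=(G_{t,0}*u_0)(x-\theta(t)v,\,e^{kt}v).
\end{equation}
The next bound is classical, compare \cite{vo}. We include a proof.

\medskip
{\bf Lemma 2.1.} {\it For $\phi\in X$ and $0\le s<t\le T$,
\[
\|G_{t,s}*\phi\|_X+(t-s)^{1/2}\|D_tG_{t,s}*\phi\|_X\le C\|\phi\|_X .
\]}

{\bf Proof.} Write $G=G_{t,s}$, $\ell=Q^{-1}\omega(t)$ and $I=\ell\cdot Q\ell=\ell\cdot\omega(t)$. Since $e^{kr}=1+k\theta(r)$, the quantity $\ell\cdot\omega(r)$ is an affine function of $\theta(r)$. The mean square over an interval of an affine function with end values $A,B$ is $(A^2+AB+B^2)/3\ge B^2/4$. Taking $\theta$ as the variable of integration and using $1\le\theta'\le e^{kT}$, we get
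\[
I=2\sigma\int_s^t(\ell\cdot\omega(r))^2dr\ge\frac\sigma2e^{-kT}(t-s)\,I^2 .
\]
The $i$-th component of $D_tG$ is $-\ell\cdot(x_i,v_i)\,G$. Therefore
\begin{equation}\label{fisher}
\int\frac{|D_tG|^2}{G}=NI\le\frac C{t-s}.
\end{equation}
The entries of $Q$ are bounded, so $\int\wt v^{2\beta}G\le C$. The Cauchy-Schwarz inequality gives $\|\wt v^\beta G\|_1\le C$ and $\|\wt v^\beta D_tG\|_1\le C(t-s)^{-1/2}$. Finally, $\wt v\le\sqrt2\,\wt{v-v'}\wt{v'}$ implies $\|H*\phi\|_X\le C\|\wt v^\beta H\|_1\|\phi\|_X$ for any kernel $H$. \hfill$\square$

\section{Linear problems with bounded forces and potentials}

Let $F$ and $b$ be bounded measurable functions of $(t,x,v)$, and let $u_0\in L^2$, $f\in L^1_tL^2$. By a solution of
\begin{equation}\label{lin}
\cL u+F\cdot\nabla_vu=bu+f,\qquad u(0)=u_0,
\end{equation}
we mean one with $u\in L^\infty_tL^2$ and $\nabla_vu\in L^1_tL^2$. In the variables (\ref{change}), keeping the names $F,b,f$ for the transformed functions, the problem reads
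\begin{equation}\label{linU}
\partial_tU-\sigma D_t\cdot D_tU=h,\qquad h=(b-F\cdot D_t)U+f,\qquad U(0)=u_0 .
\end{equation}
The following inequality, proved by Stampacchia's truncation method, will provide uniqueness, positivity, upper bounds and the $L^2$ estimate of the gradient.

\medskip
{\bf Lemma 3.1.} {\it Let $u$ solve (\ref{lin}) with $f\le0$, and let $\lambda,\mu\ge0$ be constants with $b\le\lambda$. Then $w=(e^{-\lambda t}u-\mu)_+$ satisfies
\[
\|w\|_{L^\infty_tL^2}+\|\nabla_vw\|_{L^2_tL^2}\le C\|(u_0-\mu)_+\|_2,
\]
where $C$ depends on a bound for $\|F\|_\infty$. In particular, $u_0\le\mu$ implies $u\le\mu e^{\lambda t}$. For any $f$, problem (\ref{lin}) has at most one solution.}

\medskip
{\bf Proof.} Replacing $u$ by $e^{-\lambda t}u$, we may assume $\lambda=0$. Let a subscript $\varepsilon$ denote mollification in $(x,v)$. It commutes with $D_t$, so $U_\varepsilon$ belongs to $W^{1,1}(0,T;L^2)\cap L^\infty_tH^2$ and solves $\partial_tU_\varepsilon-\sigma D_t\cdot D_tU_\varepsilon=h_\varepsilon$ with initial value $(u_0)_\varepsilon$. Multiply by $W^\varepsilon=(U_\varepsilon-\mu)_+$, which lies in $H^1$ because $\mu\ge0$, and integrate:
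\[
\|W^\varepsilon(t)\|_2^2+2\sigma\int_0^t\|D_sW^\varepsilon\|_2^2\,ds
=\|W^\varepsilon(0)\|_2^2+2\int_0^t\!\!\int h_\varepsilon W^\varepsilon .
\]
As $\varepsilon\to0$, we have $h_\varepsilon\to h$ in $L^1_tL^2$, while $W^\varepsilon$ is bounded in $L^\infty_tL^2$ and tends to $W=(U-\mu)_+$ in $L^2$ for almost every $t$. Dominated convergence and weak lower semicontinuity give $D_tW\in L^2_tL^2$ and
\[
\|W(t)\|_2^2+2\sigma\int_0^t\|D_sW\|_2^2\,ds\le\|(u_0-\mu)_+\|_2^2+2\int_0^t\!\!\int hW .
\]
Where $W>0$ we have $bU+f\le0$ and $D_sU=D_sW$. Thus
\[
2hW\le2\|F\|_\infty|D_sW|\,W\le\sigma|D_sW|^2+\sigma^{-1}\|F\|_\infty^2W^2,
\]
and Gronwall's lemma yields the estimate. For uniqueness, apply it with $\mu=0$ to the difference of two solutions and to its opposite. \hfill$\square$

\medskip
{\bf Lemma 3.2.} {\it If $u_0\in X$ and $f\in L^1_tX$, then (\ref{lin}) has a solution, and
\begin{equation}\label{estX}
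\|u(t)\|_X\le C\Big(\|u_0\|_X+\int_0^t\|f(s)\|_X\,ds\Big).
\end{equation}
If $f=0$, then also
\begin{equation}\label{estgrad}
t^{1/2}\|\nabla_vu(t)\|_X+\|\nabla_v(u(t)-S_tu_0)\|_X\le C\|u_0\|_X .
\end{equation}
The constants depend on bounds for $\|F\|_\infty$ and $\|b\|_\infty$.}

\medskip
{\bf Proof.} We seek $U$ in the form (\ref{duhamel}), with unknown $h\in L^1_tX$. Then (\ref{linU}) becomes $h=h_0+Vh$, where
\[
h_0(t)=f(t)+(b-F\cdot D_t)(G_{t,0}*u_0),\qquad Vh(t)=(b-F\cdot D_t)\,\cG h(t).
\]
By Lemma 2.1,
\begin{gather*}
\|h_0(t)\|_X\le\|f(t)\|_X+Ct^{-1/2}\|u_0\|_X,\\
\|Vh(t)\|_X\le C\int_0^t(t-s)^{-1/2}\|h(s)\|_X\,ds .
\end{gather*}
The $n$-fold convolution of $t^{-1/2}$ on $(0,\infty)$ is $\pi^{n/2}t^{n/2-1}/\Gamma(n/2)$. Hence $h=\sum_{n\ge0}V^nh_0$ converges in $L^1_tX$, solves $h=h_0+Vh$, and satisfies
\[
\|h(t)\|_X\le\|h_0(t)\|_X+C\int_0^t(t-s)^{-1/2}\|h_0(s)\|_X\,ds .
\]
In particular $\int_0^t\|h\|_X\,ds\le C\int_0^t\|h_0\|_X\,ds$. Lemma 2.1 applied to (\ref{duhamel}) now gives (\ref{estX}) and $D_tU\in L^1_tX$, so $u$ is a solution.

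If $f=0$, the identity $\int_0^t(t-s)^{-1/2}s^{-1/2}ds=\pi$ gives first $\|h(t)\|_X\le Ct^{-1/2}\|u_0\|_X$, and then $\|D_t\cG h(t)\|_X\le C\|u_0\|_X$. This bounds the second term in (\ref{estgrad}). The bound for the first follows because $\|\nabla_vS_tu_0\|_X\le Ct^{-1/2}\|u_0\|_X$ by Lemma 2.1. \hfill$\square$

\section{The equation for the angiogenic factor}

Let $K_t$ be the heat kernel of $\partial_t-d\Delta_x$. Recall that $K_t\ge0$, $\|K_t\|_1=1$, $\|\nabla K_t\|_1\le Ct^{-1/2}$, and that the heat equation with bounded datum and bounded source has exactly one bounded solution, given by Duhamel's formula.

\medskip
{\bf Lemma 4.1.} {\it Let $c_0$ be as in (\ref{hyp}) and let $0\le j(t,x)\le J$ for a constant $J$. The problem $\partial_tc-d\Delta_xc=-\eta jc$, $c(0)=c_0$, has a unique bounded solution. It satisfies $0\le c\le\|c_0\|_\infty$ and
\begin{equation}\label{gradc}
\|\nabla_xc(t)\|_r\le\|\nabla_xc_0\|_r+C\|c_0\|_\infty\|j\|_{L^\infty_tL^r},\qquad r=2,\infty .
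\end{equation}
If $c'$ is the solution for a second coefficient $0\le j'\le J$, then
\begin{equation}\label{lipc}
\|c(t)-c'(t)\|_{W^{1,\infty}}\le C\|j-j'\|_{L^\infty((0,t)\times\R^N)},
\end{equation}
where the last constant depends on $J$ and $\|c_0\|_\infty$.}

\medskip
{\bf Proof.} For $y=e^{\eta Jt}c$, the problem is equivalent to
\[
y(t)=K_t*c_0+\eta\int_0^tK_{t-s}*[(J-j)y](s)\,ds .
\]
Gronwall's lemma gives uniqueness. The $n$-th term of the Neumann series of this equation lies between $0$ and $\|c_0\|_\infty(\eta Jt)^n/n!$. Its sum is therefore a solution, and $0\le c\le\|c_0\|_\infty$. Differentiating
\[
c(t)=K_t*c_0-\eta\int_0^tK_{t-s}*(jc)(s)\,ds
\]
gives (\ref{gradc}). By subtraction,
\[
(c-c')(t)=-\eta\int_0^tK_{t-s}*[\,j(c-c')+(j-j')c'\,](s)\,ds .
\]
Gronwall's lemma bounds $\|c(t)-c'(t)\|_\infty$ by the right hand side of (\ref{lipc}). Differentiating the last identity then bounds the gradient. \hfill$\square$

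\section{Convergence of the iterative scheme}

Since $F(c)$ does not depend on $v$, equation (\ref{eq:p}) has the form (\ref{lin}). Given a density $q$, we define $p=\Phi(q)$ by solving, in this order, the linear problems
\begin{gather}
\partial_tc-d\Delta_xc=-\eta\,j(q)\,c,\qquad c(0)=c_0, \label{schemec}\\
\cL p+F\cdot\nabla_vp=bp,\qquad p(0)=p_0, \label{schemep}
\end{gather}
where
\[
F=F(c),\qquad b=Nk+\alpha(c)\rho-\gamma a(q).
\]
The scheme of \cite{cd} is $p_1=0$, $p_m=\Phi(p_{m-1})$.

\medskip
{\bf Theorem 5.1.} {\it Let $T>0$ and $\beta>N$, and assume (\ref{hyp}). Then (\ref{eq:p})--(\ref{eq:data}) has exactly one nonnegative solution $(p,c)$ such that
\begin{gather}
c\in L^\infty_tL^\infty,\qquad \nabla_xc\in L^\infty_t(L^2\cap L^\infty), \label{classc}\\
p,\ \wt v^\beta p\in L^\infty_t(L^1\cap L^\infty),\qquad
p\in L^\infty_tL^\infty_xL^1_v,\qquad \nabla_vp\in L^2_tL^2. \label{classp}
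\end{gather}
This solution also satisfies
\begin{equation}\label{gradp}
t^{1/2}\|\nabla_vp(t)\|_X+\|\nabla_v(p(t)-S_tp_0)\|_X\le C,\qquad 0<t<T.
\end{equation}
The norms in (\ref{classc})--(\ref{classp}) and the constant in (\ref{gradp}) are bounded in terms of $T$, the parameters and the norms of the data in (\ref{hyp}).}

\medskip
{\bf Proof.} From now on, constants may depend on the norms of the data. The velocity weight defining $j$ belongs to $L^1\cap L^2$, so at each time
\begin{equation}\label{jbound}
\|j(q)-j(q')\|_{L^r_x}\le C\|q-q'\|_{L^r_{xv}},\qquad r=2,\infty .
\end{equation}

\medskip
\noindent{\it Step 1: An invariant set}

Put $\lambda=Nk+\alpha_1\|\rho\|_\infty$ and $M=e^{\lambda T}\|p_0\|_\infty$, and let
\[
\cK_0=\{q\in L^\infty_tX:\ 0\le q\le M\}.
\]
Take $q\in\cK_0$. By (\ref{jbound}), $0\le j(q)\le CM$. Lemma 4.1 defines $c\ge0$ and bounds $c$, $\nabla_xc$ and $F$ in $L^\infty$, independently of $q$. The coefficient $b$ is bounded by (\ref{emb}), and $b\le\lambda$ because $q\ge0$. So $p=\Phi(q)$ is well defined by Lemmas 3.1 and 3.2. Lemma 3.1, applied to $-p$ with $\mu=0$ and to $p$ with $\mu=\|p_0\|_\infty$, gives $0\le p\le M$.

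Let $P$ solve (\ref{schemep}) with $b$ replaced by $\lambda$. By (\ref{estX}), $\|P\|_{L^\infty_tX}\le R$ with $R$ independent of $q$. The difference $p-P$ solves (\ref{lin}) with potential $\lambda$, zero datum and source $(b-\lambda)p\le0$. Hence $0\le p\le P$ by Lemma 3.1. Thus $\Phi$ maps $\cK_0$ into
\[
\cK=\{q\in\cK_0:\ \|q\|_{L^\infty_tX}\le R\},
\]
a nonempty closed subset of $L^\infty_tX$. For $q\in\cK$, (\ref{emb}) bounds $\|b\|_\infty$ uniformly, so the constants of Lemma 3.2 are uniform on $\cK$.

\medskip
\noindent{\it Step 2: Contraction}

Take $q,q'\in\cK$, mark with a prime the objects built from $q'$, and set $E(t)=\|q-q'\|_{L^\infty(0,t;X)}$. The functions $\alpha(c)$ and $(1+\gamma_1c)^{-q_1}$ are bounded and Lipschitz for $c\ge0$, and $\nabla_xc$, $\nabla_xc'$ are uniformly bounded. So (\ref{lipc}), (\ref{jbound}) and (\ref{emb}) give
\[
\|(F-F')(t)\|_\infty+\|(b-b')(t)\|_\infty\le CE(t).
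\]
The difference $p-p'$ solves (\ref{lin}) with coefficients $F,b$, zero datum and source
\[
f=(b-b')p'-(F-F')\cdot\nabla_vp' .
\]
By Step 1 and (\ref{estgrad}), $\|f(s)\|_X\le Cs^{-1/2}E(s)$. Then (\ref{estX}) yields
\[
\|p(t)-p'(t)\|_X\le C_*\int_0^ts^{-1/2}E(s)\,ds,
\]
with $C_*$ independent of $q,q'$. Following Bielecki \cite{bielecki}, we give $L^\infty_tX$ the equivalent norm $\|q\|_*=\operatorname{ess\,sup}_{t}e^{-4C_*\sqrt t}\|q(t)\|_X$. Then $E(s)\le e^{4C_*\sqrt s}\|q-q'\|_*$, and
\[
C_*\int_0^ts^{-1/2}e^{4C_*\sqrt s}\,ds\le\frac12e^{4C_*\sqrt t}.
\]
Therefore $\|\Phi(q)-\Phi(q')\|_*\le\frac12\|q-q'\|_*$. By Banach's theorem, $\Phi$ has a unique fixed point $p\in\cK$, to which the iterates $p_m$ converge geometrically. Together with the corresponding $c$, it is a nonnegative solution of (\ref{eq:p})--(\ref{eq:data}).

\medskip
\noindent{\it Step 3: Bounds for the solution}

Step 1 bounds $c$ and $\nabla_xc$ in $L^\infty$. It also bounds $p$ in $L^\infty_tX$, hence in $L^\infty_tL^\infty_xL^1_v$ and $L^\infty_tL^2$ by (\ref{emb}). The $L^2$ bound for $\nabla_xc$ follows from (\ref{gradc}) and (\ref{jbound}) with $r=2$. Since $p\ge0$, Lemma 3.1 with $\mu=0$ bounds $\nabla_vp$ in $L^2_tL^2$. Estimate (\ref{gradp}) is (\ref{estgrad}).

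\medskip
\noindent{\it Step 4: Every solution is the fixed point}

Let $(p,c)$ be any nonnegative solution in the class (\ref{classc})--(\ref{classp}). It satisfies (\ref{schemec})--(\ref{schemep}) with $q=p$, where $F$ and $b$ are bounded and $b\le\lambda$. Lemma 3.1 gives $p\le M$, so $p\in\cK_0$. By the uniqueness in Lemmas 4.1 and 3.1, $c$ is determined by $p$, and $p=\Phi(p)\in\cK$. Hence $p$ is the fixed point of Step 2. \hfill$\square$

\section{The velocity gradient near the initial time}

By (\ref{gradp}) and (\ref{emb}), the solution always satisfies
\begin{equation}\label{half}
\|\nabla_vp(t)\|_{L^\infty_xL^1_v}\le Ct^{-1/2},\qquad
\|\nabla_vp(t)-\nabla_vS_tp_0\|_{L^\infty_xL^1_v}\le C .
\end{equation}
Thus the conclusion of (C) holds on every interval $(\tau,T)$ with $\tau>0$. It holds on $(0,T)$ if and only if it holds for the explicit free solution $S_tp_0$. It can fail because transport turns oscillations in $x$ into oscillations in $v$. Below we write $G=G_{t,0}(y,\nu)$ and $\theta=\theta(t)$. We have $t\le\theta\le te^{kt}$ and, by (\ref{cov}),
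\begin{equation}\label{moments}
\int|y|^2G\,dy\,d\nu\le Ct^3,\qquad \int|\nu|^2G\,dy\,d\nu\le Ct .
\end{equation}

\medskip
{\bf Proposition 6.1.} {\it Let $0<\kappa<1/2$ and $B=[1,2]^N$. Let $\chi\in C^\infty_c(\R^{2N})$ be nonnegative and equal to $1$ near $\{0\}\times B$, and set
\[
p_0(x,v)=\chi(x,v)\big(1+\cos(|x_1|^{-\kappa})\big).
\]
Then $p_0$ satisfies (\ref{hyp}) and $\nabla_vp_0\in L^\infty_xL^1_v$. Nevertheless, for any $c_0$ as in (\ref{hyp}), there is $\varepsilon>0$ such that the solution satisfies
\[
\|\nabla_vp(t)\|_{L^\infty_xL^1_v}\ge\varepsilon\,t^{-\kappa}\qquad\text{for small }t>0 .
\]}

{\bf Proof.} Both $p_0\ge0$ and $\nabla_vp_0$ are bounded with compact support, which proves the first claim. By (\ref{free}),
\[
S_tp_0(0,v)=\int G\;p_0(-\theta v-y,\,e^{kt}v-\nu)\,dy\,d\nu .
\]
Fix $r$ with $1+\kappa<r<3/2$. By (\ref{moments}) and Chebyshev's inequality, the mass of $G$ outside the set $\{|y|\le t^r,\ |\nu|\le t^{1/4}\}$ tends to $0$ with $t$. On this set, for $v\in B$ and small $t$, the factor $\chi$ in the integrand equals $1$ and $\theta v_1+y_1\ge t/2$. The mean value theorem gives
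\[
|(\theta v_1+y_1)^{-\kappa}-(\theta v_1)^{-\kappa}|\le Ct^{r-1-\kappa}\to0 .
\]
Hence, for small $t$ and all $v\in B$,
\[
\big|S_tp_0(0,v)-1-\cos((\theta v_1)^{-\kappa})\big|\le\tfrac12 .
\]
As $v_1$ runs over $[1,2]$, the phase $(\theta v_1)^{-\kappa}$ sweeps an interval of length $(1-2^{-\kappa})\theta^{-\kappa}$. Whenever it passes from one multiple of $\pi$ to the next, $S_tp_0(0,v)$ changes by at least $1$. Therefore
\[
\int_B|\partial_{v_1}S_tp_0(0,v)|\,dv\ge\frac{1-2^{-\kappa}}{\pi}\,\theta^{-\kappa}-2 .
\]
Since $S_tp_0$ is smooth, the same integral at a point $x$ depends continuously on $x$. The right hand side is thus a lower bound for $\|\nabla_vS_tp_0\|_{L^\infty_xL^1_v}$, and (\ref{half}) concludes the proof. \hfill$\square$

\medskip
The class (\ref{classc})--(\ref{classp}) is the one used in \cite{cd}, and it contains only one nonnegative solution. Proposition 6.1 therefore disproves (C), and shows that the exponent $1/2$ in (\ref{half}) is optimal. Some regularity in $x$ restores the assertion.

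\medskip
{\bf Proposition 6.2.} {\it Assume (\ref{hyp}), $\nabla_vp_0\in L^\infty_xL^1_v$, and
\[
|p_0(x+y,v)-p_0(x,v)|\le m(v)\,|y|^{1/2}\quad\text{for all }x,y,\qquad \wt v^{1/2}m\in L^1(\R^N).
\]
Then $\nabla_vp\in L^\infty(0,T;L^\infty_xL^1_v)$.}

\medskip
{\bf Proof.} By (\ref{half}), it suffices to bound the $L^\infty_xL^1_v$ norm of
\[
\nabla_vS_tp_0(x,v)=\int D_tG\;p_0(x-\theta v-y,\,v')\,dy\,d\nu,\qquad v'=e^{kt}v-\nu .
\]
If the first argument of $p_0$ is replaced by $x$, integration by parts turns this integral into $e^{kt}\int G\,(\nabla_vp_0)(x,v')\,dy\,d\nu$, whose norm is at most $C\|\nabla_vp_0\|_{L^\infty_xL^1_v}$. Since $|\theta v+y|\le\wt{v'}(t+t|\nu|+|y|)$, the norm of the error made in this replacement is at most
\[
\|\wt v^{1/2}m\|_1\int|D_tG|\,(t+t|\nu|+|y|)^{1/2}\,dy\,d\nu .
\]
By the Cauchy-Schwarz inequality, (\ref{fisher}) and (\ref{moments}), the last integral is at most $Ct^{-1/2}t^{1/2}=C$. \hfill$\square$

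\end{document}
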